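\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\allowdisplaybreaks

\begin{document}
\title{Distributed Sampling Rate Distortion for Attractive Gaussian Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sensors at the $m$ sites of a Gaussian field each observe only their own samples. On average $k$ of them are read at each time. They communicate over a shared channel, and a decoder reconstructs the entire field under squared error. We determine the sampling rate distortion function up to an absolute constant factor, at every distortion level, for every field that is homogeneous and attractive. The factor does not depend on the number of sensors, the dimension, the underlying graph or the range of the couplings. The least rate has the order of the centralized rate plus the least number of samples that can reach the given distortion. Quantization and binning on a predetermined sampling schedule achieves this order, and neither interaction nor adaptive sampling improves it. The converse is a strong data processing inequality: a nat of communication removes at most a constant times the error removed by one exact sample. For the planar free field with correlation length $\xi$, it shows that distributed encoding costs a factor of order $\log\xi$ in rate.
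\end{abstract}

\section{Introduction}

Let $m$ sensors be placed at the sites of a Gaussian random field with known covariance. At each time some of the sensors are read. No terminal has access to the readings of another, yet a decoder must reproduce the field at \emph{all} sites within a prescribed distortion. How many sensors must be read, and how much must they say? Does it help to let them interact, or to choose the next sensors in the light of what has been said? How much is lost for want of a central encoder? We answer these questions, up to absolute constants, for a large class of fields.

Sampling and lossy compression have been studied jointly in several settings, among them sub-Nyquist sampling of Gaussian processes \cite{Kipnis}. Boda and Narayan \cite{BN17,BN18} introduced the sampling rate distortion function for $k$ out of $m$ correlated sources and characterized it for several samplers. In their model one encoder receives all the samples. With separate encoders, the problem contains the quadratic Gaussian multiterminal source coding problem. The quantize-and-bin scheme of Berger and Tung \cite{Berger,Tung} is optimal for two encoders \cite{WTV,Courtade}, for conditionally independent observations of one source \cite{Oohama}, and for one target on a Gauss--Markov tree \cite{TVW}. Its sum rate is also optimal under the matching conditions of \cite{WCW,YZX}. On the other hand, lattice codes can beat it when a difference of sources is wanted \cite{KP}.

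Nearest to our problem is the literature on dense sensor networks \cite{Marco,Kashyap,NP}. There the Berger--Tung rate is evaluated for a sampled random field, shown to remain bounded as the sensors become dense, and compared with the centralized rate. These two rates can differ by an arbitrarily large factor. The converses in \cite{Oohama,WTV,WCW,YZX} improve on the centralized bound by splitting off a noise that is independent across encoders, or across pairs of encoders. In a field that fluctuates on many scales, such a noise carries only a small share of the variance. Strong data processing inequalities for distributed estimation \cite{Braverman,BHO} likewise assume independent noise at the terminals.

The approach here differs in that the encoders are decoupled at every scale, by a nested sequence of random partitions of the sites. Information is charged at each scale and the charges add up. The partitions are built from the heat kernel of the field, so no Euclidean structure is needed. We assume only that all sites look alike and that all partial correlations are nonnegative.

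We contribute the following. The main result is a strong data processing inequality, with an absolute constant, for every such field and every interactive protocol. Together with a bound on the value of exact samples, it shows that a given distortion requires a certain number of samples and a certain rate, both explicit functions of the spectrum. One noninteractive code meets both requirements within constant factors. To our knowledge, no converse within a bounded factor of the Berger--Tung rate was previously known for this class, or even for the planar lattice free field. The result is not an exact characterization: our constant is large, and we have not tried to optimize it.

Section \ref{s:prelim} sets up the model. Section \ref{s:results} gives the results and an example. Section \ref{s:proofs} proves achievability first and then the converses. The partitions are constructed in the Appendix.

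\section{Preliminaries}\label{s:prelim}

Let $\cM=\{1,\dots,m\}$. Let $X^n=(X_1,\dots,X_n)$ consist of i.i.d.\ $\mathcal N(0,\Sigma)$ vectors $X_t=(X_{vt},\,v\in\cM)$, where $\Sigma\succ0$. Put $K=\Sigma^{-1}$. The principal submatrix of a matrix $D$ on $A\subseteq\cM$ is $D_A$, the all-ones vector is $\one$, and $\|\cdot\|_F$ is the Frobenius norm. Mutual information is written $I(\cdot\wedge\cdot)$. Logarithms are natural.

\begin{definition}
The field is \emph{attractive} if $K_{uv}\le0$ for all $u\ne v$. It is \emph{homogeneous} if $\Sigma$ is unchanged by some group of permutations that acts transitively on $\cM$. A matrix unchanged by this group is called \emph{invariant}.
\end{definition}

The attractive Gaussian laws are the multivariate totally positive ones \cite{KR}. Homogeneous attractive fields include the massive free field on any finite vertex-transitive graph, all stationary fields with ferromagnetic couplings of any range on a discrete torus of any dimension, and positively correlated exchangeable sources.

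We use two elementary facts.
\begin{enumerate}
\item[(F1)] Transposes, products and inverses of invariant matrices are invariant, and so are functions of symmetric invariant matrices. An invariant matrix has a constant diagonal, and all its row and column sums are equal.
\item[(F2)] If $Q\succ0$ has nonpositive off-diagonal entries, then $e^{-tQ}$, $t\ge0$, and $Q^{-1}=\int_0^\infty e^{-tQ}dt$ have nonnegative entries.
\end{enumerate}

\begin{definition}\label{d:code}
An $n$-length \emph{distributed code} uses a public board. Initially the board holds a finite-valued rv $\Omega$ independent of $X^n$. At each time $t$, the board determines a sampling set $S_t\subseteq\cM$, and each sensor $v\in S_t$ learns $X_{vt}$. A bounded number of finite-valued messages are then written, one at a time. The board determines who writes next and when writing stops. Each message is a function of the board, the writer's samples so far, and the writer's private randomness. The reproduction $Y^n$ is a function of the final board $M$. The \emph{sampling rate}, \emph{rate} and \emph{distortion} of the code are, respectively,
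\[
\frac1n\sum_{t=1}^n\E|S_t|,\qquad \frac1nH(M|\Omega),\qquad \frac1n\sum_{t=1}^n\E\|X_t-Y_t\|^2 .
\]
\end{definition}

\begin{definition}
A triple $(k,R,\Delta)$ is \emph{achievable} if, for every $\epsilon>0$ and all large $n$, some code has sampling rate, rate and distortion at most $k+\epsilon$, $R+\epsilon$ and $\Delta+\epsilon$. The \emph{distributed sampling rate distortion function} (SRDf) $R(k,\Delta)$ is the infimum of such $R$, and is $\infty$ if there is none. We write
\[
k_{\min}(\Delta)=\inf\{k:R(k,\Delta)<\infty\},
\]
and $R_c(\Delta)$ for the rate distortion function of a single encoder that sees the whole field.
\end{definition}

\noindent\emph{Remarks}: (i) The fixed-set and independent random samplers of \cite{BN17} are special cases, as are samplers that adapt to the board. A sampler that inspects all current source values is not, since it would be a central observer. Unlike in \cite{BN17}, $|S_t|$ is constrained only on average. Our converses therefore cover the constraint $|S_t|=k$ too.

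(ii) The board equals $\mu$ exactly when $\Omega$ and the messages of each sensor are consistent with $\mu$. Hence there are functions $0\le f_{v,\mu}\le1$ with
\begin{equation}\label{eq:product}
\mathbb P(M=\mu\,|\,X^n=x^n)=\prod_{v\in\cM}f_{v,\mu}(x_{v1},\dots,x_{vn}).
\end{equation}
Also, $\frac1nI(X^n\wedge M)$ is at most the rate of the code.

\section{Results}\label{s:results}

Throughout, the field is homogeneous and attractive. For $\gamma\ge0$, let $G_\gamma=(K+\gamma I)^{-1}$. This is the error covariance when every site is observed in independent Gaussian noise of variance $1/\gamma$. With $\lambda_1,\dots,\lambda_m$ the eigenvalues of $\Sigma$, put
\begin{equation}\label{eq:defs}
\Delta_\gamma=\tr G_\gamma=\sum_i\frac{\lambda_i}{1+\gamma\lambda_i},\qquad
r_\gamma=\frac12\sum_i\log(1+\gamma\lambda_i),\qquad
k_\gamma=\gamma\Delta_\gamma,\qquad
\eta_\gamma=\frac{\tr G_\gamma^2}{\tr G_\gamma}.
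\end{equation}
As $\gamma$ increases, $\Delta_\gamma$ falls continuously from $\tr\Sigma$ to $0$, so every nontrivial distortion level is some $\Delta_\gamma$. We begin with what can be achieved.

\begin{proposition}\label{p:ach}
For $\gamma>0$, we have $R(m,\Delta_\gamma)\le r_\gamma$, and
\[
R(k,\Delta_\gamma)\le3.4\,r_\gamma\qquad\text{for all }k\ge2k_\gamma .
\]
Both bounds are attained without interaction and with sampling sets fixed in advance.
\end{proposition}

By homogeneity, $\eta_\gamma=\sum_u(G_\gamma)_{uv}^2/(G_\gamma)_{vv}$ for every $v$. Thus $\eta_\gamma$ is the squared error removed by one exact sample from a field with covariance $G_\gamma$. In an attractive field, further samples are never worth more than the first.

\begin{proposition}\label{p:samples}
For every $\gamma\ge0$, a code with sampling rate $k$ has distortion at least $\Delta_\gamma-\eta_\gamma k$.
\end{proposition}

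Our central result is that the same holds, up to a constant, with nats in place of samples.

\begin{theorem}\label{t:sdpi}
There is an absolute constant $C$ such that, for every homogeneous attractive field, every $\gamma\ge0$, every $n$ and every finite-valued $M$ satisfying \eqref{eq:product},
\begin{equation}\label{eq:sdpi}
\frac1n\sum_{t=1}^n\E\big\|X_t-\E[X_t|M]\big\|^2\ \ge\ \Delta_\gamma-C\,\eta_\gamma\,\frac1nI(X^n\wedge M).
\end{equation}
One can take $C=2\cdot10^9$.
\end{theorem}

\noindent\emph{Remark}: For $\gamma=0$, the theorem reads
\[
\sum_{t=1}^n\E\big\|\E[X_t|M]\big\|^2\ \le\ C\,\frac{\tr\Sigma^2}{\tr\Sigma}\;I(X^n\wedge M).
\]
A single sensor described at rate $R$ removes $(1-e^{-2R})\eta_0$ of the error per time instant. So the coefficient $\tr\Sigma^2/\tr\Sigma$ has the right order for every field, and $C\ge2$ is necessary. A central encoder removes about $2\max_i\lambda_i$ per nat at low rates, which can be arbitrarily larger.

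\medskip
These three statements determine the SRDf.

\begin{theorem}\label{t:main}
Let $\gamma>0$. If $k<k_\gamma/4$, then $R(k,\Delta_\gamma)=\infty$. If $k\ge2k_\gamma$, then
\begin{equation}\label{eq:main}
\frac{r_\gamma}{2C+1}\ \le\ R(k,\Delta_\gamma)\ \le\ 3.4\,r_\gamma .
\end{equation}
The lower bound holds for every $k$.
\end{theorem}

\begin{corollary}\label{c:price}
For $0<\Delta<\tr\Sigma$ and $k\ge8k_{\min}(\Delta)$,
\[
\frac{R_c(\Delta)+k_{\min}(\Delta)}{8C+1}\ \le\ R(k,\Delta)\ \le\ 3.4\,\big(R_c(\Delta)+2k_{\min}(\Delta)\big).
\]
\end{corollary}

\noindent\emph{Remark}: Up to constants, there is no tradeoff between sampling rate and rate, since one code is nearly optimal for both. Separate encoding costs much more than centralized encoding exactly when the number of samples needed is much larger than $R_c(\Delta)$.

\medskip
The next example shows that the size of this penalty depends on the dimension.

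\begin{example}
Let $\cM$ be the $d$-dimensional discrete torus of side $\ell$, with $d\in\{1,2,3\}$. Let $K=\xi^{-2}I+\mathcal L$, where $\mathcal L$ is the graph Laplacian and $3\le\xi\le\ell$. This is the free field with correlation length $\xi$. Write $\asymp$ for equality up to absolute factors. The eigenvalues of $K$ are $\xi^{-2}+4\sum_{j=1}^d\sin^2(\pi\omega_j/\ell)$, $\omega\in\{0,\dots,\ell-1\}^d$. Summing over dyadic shells in $\omega$ gives
\[
\tr\Sigma^2\asymp m\,\xi^{4-d},\qquad
\tr\Sigma\asymp m\xi,\ \ m\log\xi,\ \ m\quad\text{for }d=1,2,3 .
\]
Take $\Delta=\sum_i\min\{\lambda_i,\xi^2/2\}$, the distortion of reverse water-filling at level $\xi^2/2$. All $\lambda_i$ are at most $\xi^2$. The number above $\xi^2/2$ and the number above $3\xi^2/4$ are both of order $m\xi^{-d}$. Hence
\[
R_c(\Delta)\asymp m\xi^{-d},\qquad \tr\Sigma-\Delta\asymp m\xi^{2-d}.
\]
By Theorem \ref{t:sdpi} with $\gamma=0$, every distributed code needs a rate of order at least $\xi^{-2}\tr\Sigma$. This order is achieved with $\gamma=\xi^{-2}$, for which $\Delta_\gamma\le\Delta$ and $r_\gamma\le\frac12\xi^{-2}\tr\Sigma$. Therefore
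\[
\frac{R(m,\Delta)}{R_c(\Delta)}\ \asymp\
\begin{cases}1,&d=1,\\ \log\xi,&d=2,\\ \xi,&d=3.\end{cases}
\]
For $d=2$, a noise component that is independent across sites has variance at most $1/K_{vv}<1/4$ per site, out of a total of order $\log\xi$. The factor $\log\xi$ comes from adding the contributions of all scales between $1$ and $\xi$. \qed
\end{example}

\section{Proofs}\label{s:proofs}

\subsection{Achievability proof}

We use the Berger--Tung theorem \cite{Berger,Tung} in the following Gaussian form (see \cite{WCW,Kashyap}). Let $A\subseteq\cM$ and $\sigma^2>0$. Noninteractive encoders at the sites in $A$ can approach the sum rate
\[
R_A=\tfrac12\log\det(I+\Sigma_A/\sigma^2)
\]
together with the distortion
\[
\Delta_A=\tr\big(\Sigma-\Sigma\,(\Sigma_A+\sigma^2I)^{-1}\Sigma\big),
\]
where the inverse is padded with zeros outside $A$.

\medskip
\noindent\textbf{Proposition \ref{p:ach}}: The choice $A=\cM$, $\sigma^2=1/\gamma$ gives the first bound. For the second, we draw the sampling set from a determinantal law, as is done for column subset selection in \cite{DKM}. Let $x=k_\gamma/m\in(0,1)$, $\sigma^2=x/\gamma$ and
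\[
L=\frac{\gamma}{1-x}\,(\Sigma+\sigma^2I),\qquad\text{so that}\qquad I+L=\frac{I+\gamma\Sigma}{1-x}.
\]
Since $\sum_A\det L_A=\det(I+L)$, we can let $S$ be a random set with $\mathbb P(S=A)=\det L_A/\det(I+L)$. Then $\mathbb P(A\subseteq S)=\det\Phi_A$, where $\Phi=L(I+L)^{-1}$ \cite[Section 2.2]{KT}.

\emph{Sampling rate.} We have $\Phi=I-(1-x)(I-\gamma G_\gamma)$. By (F1), each diagonal entry of $\Phi$ equals $\kappa=1-(1-x)^2=x(2-x)$. So $\E|S|=m\kappa\le2k_\gamma$.

\emph{Distortion.} Differentiating $\sum_A\det L_A=\det(I+L)$ with respect to $L$ gives $\E[L_S^{-1}]=(I+L)^{-1}$, again with zero padding. Hence $\E[(\Sigma_S+\sigma^2I)^{-1}]=(\Sigma+\gamma^{-1}I)^{-1}$, and $\E\Delta_S=\Delta_\gamma$.

\emph{Rate.} By Hadamard's inequality, $\mathbb P(S=A)\le\det\Phi_A\le\kappa^{|A|}$. Therefore
\[
\det(I+\Sigma_A/\sigma^2)=\Big(\frac{1-x}{x}\Big)^{|A|}\det L_A\le\big((1-x)(2-x)\big)^{|A|}\det(I+L).
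\]
Taking logarithms and averaging,
\begin{align*}
2\,\E R_S&\le2r_\gamma-m(1-x)^2\log(1-x)+m\kappa\log(2-x)\\
&\le2r_\gamma+(1+2\log2)\,k_\gamma .
\end{align*}
Since $y/(1+y)\le\log(1+y)$, we have $k_\gamma\le2r_\gamma$. So $\E R_S\le(2+2\log2)r_\gamma<3.4\,r_\gamma$.

Using each set $A$ for a predetermined fraction $\mathbb P(S=A)$ of the time achieves the three averages together. \qed

\subsection{Converse proofs}

We treat samples first. Two lemmas then lead to Theorem \ref{t:sdpi}, and Theorem \ref{t:main} follows. Until the proof of Theorem \ref{t:main}, fix $\gamma\ge0$ and write
\[
G=G_\gamma,\qquad Q=G^{-1},\qquad \eta=\eta_\gamma .
\]
Note that $G\preceq\Sigma$, and that $Q$ is invariant with nonpositive off-diagonal entries.

\medskip
\noindent\textbf{Proposition \ref{p:samples}}: The argument is a form of the known diminishing returns of observations in a free field \cite{MS}. Give the decoder all the samples and all the randomness. The set $S_t$ is independent of $X_t$, and everything afterwards depends on $X_t$ only through $S_t$ and the sampled coordinates. So it suffices to show that the error given exact samples on a fixed set $A$ is at least $\tr G-\eta|A|$.

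Write $X_t$ as the sum of independent Gaussian vectors with covariances $\Sigma-G$ and $G$, and reveal the first. The remaining error is
\[
\tr G-\sum_{u\in\cM}g_u^TG_A^{-1}g_u,\qquad g_u=(G_{vu},\,v\in A).
\]
The vector $\alpha=G_A^{-1}g_u$ is nonnegative. Indeed, for $u\in A$ it is a unit vector. For $u\notin A$ it is a row of $-(Q_{A^c})^{-1}Q_{A^c,A}$, which is nonnegative by (F2). Since $G$ is also entrywise nonnegative, $G_{vu}=\sum_{w\in A}G_{vw}\alpha_w\ge G_{vv}\alpha_v$ for $v\in A$. Thus
\[
g_u^TG_A^{-1}g_u=\sum_{v\in A}\alpha_vG_{vu}\le\sum_{v\in A}G_{vu}^2/G_{vv}.
\]
Summing over $u$ gives $\eta|A|$. \qed

\medskip
Now let $M$ satisfy \eqref{eq:product}. For $0\prec D\preceq\Sigma$, write $X^n=V^n+Z^n$, where $V^n$ and $Z^n$ are independent i.i.d.\ Gaussian sequences with covariances $\Sigma-D$ and $D$. The rv $M$ depends on them only through $X^n$. Define
\[
\zeta_t=\E[D^{-1}Z_t\,|\,V^n,M],\qquad
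J(D)=\frac1n\sum_{t=1}^n\E[\zeta_t\zeta_t^T],\qquad
F(D)=\frac{H(M|V^n)-H(M|X^n)}{n},
\]
and put $F(0)=0$. Thus $J(D)$ is the time-averaged Fisher information that $M$ carries about $V^n$. Clearly $0\le F(D)\le\frac1nI(X^n\wedge M)$. Revealing $V^n$ can only reduce the error, so
\begin{equation}\label{eq:mmse}
\frac1n\sum_{t=1}^n\E\big\|X_t-\E[X_t|M]\big\|^2\ \ge\ \tr D-\tr\big(D^2J(D)\big).
\end{equation}
The next lemma collects properties that are familiar in other forms; compare \cite{Zamir} for (a), \cite{BHO} for (b) and \cite{BO} for (c).

\begin{lemma}\label{l:fisher}
Let $0\prec D'\preceq D\preceq\Sigma$.
\begin{enumerate}
\item[(a)] $J(D)\preceq J(D')$.
\item[(b)] If $D$ is block diagonal with respect to a partition of $\cM$, then so is $J(D)$.
\item[(c)] $\tr\big(J(D)(D-D')\big)\le2\big(F(D)-F(D')\big)$. This also holds for $D'=0$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} Write $Z_t=Z_t'+(D-D')^{1/2}N_t$, with independent $Z'_t\sim\mathcal N(0,D')$ and $N_t\sim\mathcal N(0,I)$. Given $(V^n,Z^n)$, the rv $M$ is independent of $(Z'^n,N^n)$. Gaussian regression on $Z_t$ therefore gives
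\begin{equation}\label{eq:regress}
\E[Z_t'|V^n,M]=D'\zeta_t,\qquad \E[N_t|V^n,M]=(D-D')^{1/2}\zeta_t .
\end{equation}

(a) The counterpart of $\zeta_t$ for $D'$ is $\zeta'_t=\E[D'^{-1}Z'_t|V^n,N^n,M]$. This is because $(Z'^n,M)$ depends on $(V^n,N^n)$ only through $X^n-Z'^n$. By \eqref{eq:regress}, $\zeta_t=\E[\zeta'_t|V^n,M]$, and Jensen's inequality applies.

(b) Let $p_\mu(w)=\mathbb P(M=\mu|V^n=w)$. It is the Gaussian convolution of \eqref{eq:product}, so it is smooth, and it is positive for each $\mu$ of positive probability. Differentiating under the integral shows that $\zeta_t$ is the gradient of $\log p_M$ in $w_t$, evaluated at $V^n$. If $D$ is block diagonal, $p_\mu$ factors over the blocks. For $u,v$ in different blocks, with $\partial_u=\partial/\partial w_{ut}$, it follows that
\[
\E[\zeta_{ut}\zeta_{vt}|V^n=w]=\sum_\mu\frac{\partial_up_\mu\,\partial_vp_\mu}{p_\mu}=\sum_\mu\partial_u\partial_vp_\mu=0,
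\]
since $\sum_\mu p_\mu\equiv1$.

(c) We have $n(F(D)-F(D'))=I(N^n\wedge M|V^n)$. The divergence of any law from the standard Gaussian law is at least half the squared norm of its mean. So this mutual information is at least $\frac12\sum_t\E\|\E[N_t|V^n,M]\|^2$. Now use \eqref{eq:regress}. \qed

\medskip
To apply part (b), we need block diagonal matrices below $G$. Let $c_{uv}=-Q_{uv}\ge0$ for $u\ne v$, and let $a>0$ be the common row sum of $Q$. Then
\begin{equation}\label{eq:form}
f^TQf=a\|f\|^2+\sum_{\{u,v\}}c_{uv}(f_u-f_v)^2 .
\end{equation}
A partition $\cP$ of $\cM$ \emph{cuts} $\{u,v\}$ if $u$ and $v$ lie in different cells. Define $Q_\cP$ by replacing $(f_u-f_v)^2$ in \eqref{eq:form} with $2f_u^2+2f_v^2$ for every cut pair. Equivalently,
\begin{equation}\label{eq:cut}
f^T(Q_\cP-Q)f=\sum_{\{u,v\}\text{ cut}}c_{uv}(f_u+f_v)^2 .
\end{equation}
The matrix $Q_\cP$ is block diagonal with respect to $\cP$ and has nonpositive off-diagonal entries. It dominates $Q$, and it increases when $\cP$ is refined. The matrix $Q_\cP-Q$ has nonnegative entries.

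The following lemma is proved in the Appendix. Roughly, cells of size $b_s$ retain the random walk generated by $Q$ for a time $\tau_s$, and the ratios $\tau_s/b_s$ add up to a fixed share of the variance at a site.

\begin{lemma}\label{l:cells}
There are positive numbers $\tau_s,b_s$ and random partitions $\cP_s$ of $\cM$, $s\ge1$, with the following properties.
\begin{enumerate}
\item[(i)] $\tau_1\le2^{-14}\eta$, \ $\tau_{s+1}\le\tau_s/8$, \ $b_{s+1}\le b_s$, \ and
\[
\sum_{s\ge1}\frac{\tau_s}{b_s}\ \ge\ \frac{1}{28\cdot2^{16}}\cdot\frac{\tr G}{m}.
\]
\item[(ii)] $\cP_{s+1}$ refines $\cP_s$. The law of $\cP_s$ is invariant under the group, and its cells have at most $b_s$ sites.
\item[(iii)] The matrix $D_s=(Q_{\cP_s}+\tau_s^{-1}I)^{-1}$ satisfies $\E[\one^TD_s\one]\ge m\tau_s/12$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Theorem \ref{t:sdpi}}: Write $J=J(G)$ and $F=F(G)$. By \eqref{eq:mmse}, it suffices to prove
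\begin{equation}\label{eq:goal}
\tr(G^2J)\le C\eta F .
\end{equation}
Let $\Pi$ be the spectral projection of $G$ onto its eigenvalues that are at least $\eta$, and put
\[
\mathcal E=\tr(G^2\Pi J)=\|J^{1/2}G\Pi\|_F^2 .
\]
Since $G^2(I-\Pi)\preceq\eta G$, Lemma \ref{l:fisher}(c) with $D'=0$ gives
\begin{equation}\label{eq:split}
\tr(G^2J)\le\mathcal E+2\eta F .
\end{equation}
We bound $\mathcal E$ once at each scale $s$ and then add the bounds. Below, expectations refer to the partitions only. The function $J(\cdot)$ is deterministic.

\emph{Step 1: Dividing the information among the scales.} For each realization, $G\succeq D_1\succeq D_2\succeq\cdots$ and $D_s\preceq\tau_sI$. Put $W_s=D_s-D_{s+1}$. Then $0\preceq W_s\preceq\tau_sI$, the matrix $W_s$ is block diagonal with respect to $\cP_s$, and $D_s=\sum_{r\ge s}W_r$. Let
\[
I_s=\E\tr\big(J(D_s)W_s\big).
\]
Lemma \ref{l:fisher}(c) shows that $F(\cdot)$ is nondecreasing and, by telescoping, that
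\begin{equation}\label{eq:budget}
\sum_{s\ge1}I_s\le2F .
\end{equation}

\emph{Step 2: The gain from small cells.} Let $\Lambda$ be any invariant matrix. By (F1), each row of $\Lambda$ has squared norm $\|\Lambda\|_F^2/m$. For a cell $B$ of $\cP_r$, let $\Lambda^B$ consist of the rows of $\Lambda$ in $B$. Let $J_B$ and $W_B$ be the blocks of $J(D_r)$ and $W_r$ on $B$. By Lemma \ref{l:fisher}(a) and (b),
\begin{align*}
\|J^{1/2}W_r\Lambda\|_F^2&\le\|J(D_r)^{1/2}W_r\Lambda\|_F^2=\sum_B\|J_B^{1/2}W_B\Lambda^B\|_F^2\\
&\le\sum_B\|J_B^{1/2}W_B^{1/2}\|_F^2\;\|W_B^{1/2}\Lambda^B\|_F^2\\
&\le\tau_rb_r\,\frac{\|\Lambda\|_F^2}{m}\,\tr\big(J(D_r)W_r\big).
\end{align*}
Put $\bar D_s=\E D_s$. Since $\tau_rb_r\le8^{-(r-s)}\tau_sb_s$ for $r\ge s$, the triangle inequality and Jensen's inequality give
\begin{equation}\label{eq:local}
\|J^{1/2}\bar D_s\Lambda\|_F\ \le\ \|\Lambda\|_F\sqrt{\frac{\tau_sb_s}{m}}\ \sum_{r\ge s}8^{-(r-s)/2}\sqrt{I_r}.
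\end{equation}

\emph{Step 3: Writing $G\Pi$ as $\bar D_s\Lambda$.} By the definition of $D_s$,
\[
(Q+\tau_s^{-1}I)\,\bar D_s=I-T,\qquad T=\E\big[(Q_{\cP_s}-Q)D_s\big].
\]
By \eqref{eq:cut} and (F2), $T$ has nonnegative entries. Both $T$ and $\bar D_s$ are invariant. By Lemma \ref{l:cells}(iii), the common row sum of $\bar D_s$ is at least $\tau_s/12$. So every row and column sum of $T$ is at most
\[
1-(a+\tau_s^{-1})\,\tau_s/12\le11/12 .
\]
Hence $T$ has operator norm at most $11/12$, and $(I-T)^{-1}$ has operator norm at most $12$. Set
\[
\Lambda=\bar D_s^{-1}G\Pi=(I-T)^{-1}(Q+\tau_s^{-1}I)\,G\Pi .
\]
This matrix is invariant. On the range of $\Pi$, the eigenvalues of $Q$ are at most $1/\eta\le2^{-14}/\tau_s$. Therefore
\begin{equation}\label{eq:inverse}
\|\Lambda\|_F\le\frac{13}{\tau_s}\,\|G\|_F .
\end{equation}

\emph{Step 4: Adding the scales.} Let $\beta=\sum_{j\ge0}8^{-j/2}$, so that $\beta^2<2.4$. Insert \eqref{eq:inverse} in \eqref{eq:local}, square, and use the Cauchy--Schwarz inequality:
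\[
\frac{\tau_s}{b_s}\,\mathcal E\ \le\ 169\,\beta\,\frac{\tr G^2}{m}\sum_{r\ge s}8^{-(r-s)/2}I_r .
\]
Summing over $s$, and using Lemma \ref{l:cells}(i) and \eqref{eq:budget},
\[
\frac{\tr G}{28\cdot2^{16}\,m}\,\mathcal E\ \le\ 338\,\beta^2\,\frac{\tr G^2}{m}\,F .
\]
Thus $\mathcal E\le1.5\cdot10^9\,\eta F$. With \eqref{eq:split}, this proves \eqref{eq:goal}. \qed

\medskip
\noindent\textbf{Theorem \ref{t:main}}: The upper bound is Proposition \ref{p:ach}. Suppose $(k,R,\Delta_\gamma)$ is achievable. Apply Proposition \ref{p:samples} and Theorem \ref{t:sdpi} with $\gamma/2$ in place of $\gamma$, and let $\epsilon\to0$. This gives
\[
\eta_{\gamma/2}\min\{k,CR\}\ \ge\ \Delta_{\gamma/2}-\Delta_\gamma=\frac\gamma2\tr(G_\gamma G_{\gamma/2})\ \ge\ \frac\gamma4\tr G_{\gamma/2}^2,
\]
where the last step uses $G_\gamma\succeq\frac12G_{\gamma/2}$. Hence
\begin{equation}\label{eq:quarter}
\min\{k,CR\}\ \ge\ \frac\gamma4\,\Delta_{\gamma/2}\ \ge\ \frac{k_\gamma}{4}.
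\end{equation}
This proves the first assertion.

Next, let $M$ be any finite-valued message, not necessarily of the form \eqref{eq:product}. Let $\Theta\preceq\Sigma$ be the time-averaged error covariance of $X_t$ given $M$. By the maximum entropy property of the Gaussian law,
\[
\frac2nI(X^n\wedge M)\ge\log\det\Sigma-\log\det\Theta .
\]
By concavity of $\log\det$, and since $\tr(K\Theta)\le m$,
\[
\log\det\Theta\le\log\det G_\gamma+\tr\big((K+\gamma I)\Theta\big)-m\le\log\det G_\gamma+\gamma\tr\Theta .
\]
As $\log\det\Sigma-\log\det G_\gamma=2r_\gamma$, we obtain
\begin{equation}\label{eq:central}
R\ \ge\ R_c(\Delta_\gamma)\ \ge\ r_\gamma-k_\gamma/2 .
\end{equation}
By \eqref{eq:quarter} and \eqref{eq:central}, $r_\gamma\le R+k_\gamma/2\le(2C+1)R$. \qed

\medskip
\noindent\textbf{Corollary \ref{c:price}}: Choose $\gamma$ with $\Delta=\Delta_\gamma$. By Theorem \ref{t:main}, $k_\gamma/4\le k_{\min}(\Delta)\le2k_\gamma$. In particular $k\ge2k_\gamma$. By \eqref{eq:central}, $r_\gamma\le R_c(\Delta)+2k_{\min}(\Delta)$, which gives the upper bound. For the lower bound, $R_c(\Delta)\le R(k,\Delta)$, and $k_{\min}(\Delta)\le2k_\gamma\le8C\,R(k,\Delta)$ by \eqref{eq:quarter}. \qed

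\section{Conclusion}

For homogeneous attractive Gaussian fields, the sampling rate and the rate needed for a distortion $\Delta_\gamma$ are $k_\gamma$ and $r_\gamma$, up to absolute factors. The converse allows arbitrary interaction and sampling that adapts to the communication. The matching code uses neither.

Two questions are left open. The first is the best constant in Theorem \ref{t:sdpi}, and with it the exact SRDf. We know only that the constant lies between $2$ and the value proved here. The second is whether homogeneity can be dropped. The natural coefficient for a general attractive field is $\max_v(\Sigma^2)_{vv}/\Sigma_{vv}$. Our proof does not reach it, because the same scales are used at every site.

\appendix
\section*{Proof of Lemma \ref{l:cells}}

Step 2 below is the usual truncation argument relating heat kernel decay to Dirichlet eigenvalues; see \cite{GMT}. Step 3 partitions by competing Poisson clocks, in the spirit of \cite{BNS}. Localizing functions with random partitions and smooth cutoffs is an idea used in \cite{LOT}.

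\emph{Step 1: The scales.} Let $q(t)=\frac1m\tr e^{-tQ}$. This is the common diagonal entry of $e^{-tQ}$. It is decreasing and log-convex, and $q(0)=1$. Let $\nu_i$ be the eigenvalues of $G$. Under the weights $\nu_i/\tr G$, their mean is $\eta$. By $1-e^{-y}\ge y/(1+y)$ and Jensen's inequality,
\[
\int_0^\eta q(t)\,dt=\frac1m\sum_i\nu_i\big(1-e^{-\eta/\nu_i}\big)\ge\frac1m\sum_i\nu_i\,\frac{\eta}{\nu_i+\eta}\ge\frac{\tr G}{2m}.
\]
Put $h_j=\eta8^{-j}q(\eta8^{-j})$ for $j\ge1$. The integral is at most $7\sum_jh_j$, and this sum is finite.

Call the time $t=\eta8^{-j}$ \emph{good} if $q(t)\ge q(t/8)/16$. If it is not good, then $h_j<h_{j+1}/2$. So the good times contribute at least half of $\sum_jh_j$. There are infinitely many good times, since $q(t)\to1$ as $t\to0$. List them as $t_1>t_2>\cdots$. Then
\[
\sum_{s\ge1}t_s\,q(t_s)\ \ge\ \frac{\tr G}{28m}.
\]
The choices $\tau_s=2^{-14}t_s$ and $b_s=4/q(t_s)$ now satisfy (i).

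\emph{Step 2: A local kernel at each scale.} Fix $s$ and write $t=t_s$, $q=q(t_s)$. The matrix $p=e^{-tQ/2}$ is symmetric, invariant and entrywise nonnegative. Each column $f$ of $p$ satisfies
\[
\sum_uf_u=e^{-at/2}\le1,\qquad \|f\|^2=q,\qquad f^TQf=-q'(t).
\]
By log-convexity and goodness,
\[
-\frac{q'(t)}{q}\le\frac{\log q(t/8)-\log q(t)}{7t/8}\le\frac4t .
\]
The vector $(f-q/4)_+$ is supported on at most $4/q=b_s$ sites. Its squared norm is at least $\sum_u(f_u^2-qf_u/2)\ge q/2$. Truncation does not increase any difference $|f_u-f_v|$.

Let $g(u,z)$ be the multiple of $(p_{uz}-q/4)_+$ whose columns have unit norm. By homogeneity the same multiple works for all columns. So $g$ is symmetric and invariant, its rows also have unit norm, and by \eqref{eq:form},
\begin{equation}\label{eq:energy}
\sum_{\{u,v\}}c_{uv}\big(g(u,z)-g(v,z)\big)^2\le\frac8{t_s}\qquad\text{for every }z\in\cM .
\end{equation}

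\emph{Step 3: A partition at each scale.} Attach an independent unit-rate Poisson process on $(0,\infty)$ to each $z\in\cM$. A \emph{label} is a pair $(z,w)$, where $w$ is a point of the process at $z$. We call $z$ its \emph{center}. Its \emph{score} at the site $u$ is $g(u,z)/\sqrt w$.

Group the sites according to their highest-scoring label, and call this partition $\mathcal Q_s$. Its law is invariant. Each cell lies in the support of a column of $g$, so it has at most $b_s$ sites.

Let $\theta_1(u)>\theta_2(u)$ be the two highest scores at $u$, and define the \emph{margin}
\[
\phi_s(u)=1-\theta_2(u)/\theta_1(u)\in[0,1].
\]
For fixed $u$, the numbers $w/g(u,z)^2$ form a unit-rate Poisson process. The centers of its successive points are i.i.d.\ with pmf $g(u,\cdot)^2$. In particular, $(\theta_2(u)/\theta_1(u))^2$ is uniform on $(0,1)$. So $\mathbb P(\phi_s(u)<y)\le2y$, and
\begin{equation}\label{eq:margin}
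\E\big(1-\phi_s(u)/\epsilon\big)_+\le\epsilon\qquad\text{for }\epsilon>0 .
\end{equation}

For $u\ne v$, consider the at most four labels that rank first or second at $u$ or at $v$. Let $\delta=\delta_s(u,v)$ be the largest value of
\[
\frac{|g(u,z)-g(v,z)|}{\max\{g(u,z),g(v,z)\}}
\]
over their centers $z$. Bound $\delta^2$ by the sum of the four squares and use the law of the centers. This gives
\[
\E\,\delta_s(u,v)^2\le4\sum_z\big(g(u,z)-g(v,z)\big)^2 .
\]
Hence, by \eqref{eq:energy},
\begin{equation}\label{eq:delta}
\E\sum_{\{u,v\}}c_{uv}\,\delta_s(u,v)^2\le\frac{32m}{t_s}.
\end{equation}

For each of the four labels, the score at either site is at least $1-\delta$ times the score at the other. So $\theta_i(v)\ge(1-\delta)\theta_i(u)$ for $i=1,2$, and the same holds with $u$ and $v$ exchanged. It follows that $1-\phi_s(v)\ge(1-\delta)^2(1-\phi_s(u))$, and symmetrically. Therefore
\begin{equation}\label{eq:lip}
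|\phi_s(u)-\phi_s(v)|\le2\delta_s(u,v).
\end{equation}
If $\mathcal Q_s$ cuts $\{u,v\}$, the label that wins at $v$ does not win at $u$. Then $\theta_2(u)\ge(1-\delta)\theta_1(v)\ge(1-\delta)^2\theta_1(u)$, and symmetrically. So
\begin{equation}\label{eq:vanish}
\max\{\phi_s(u),\phi_s(v)\}\le2\delta_s(u,v)\qquad\text{if $\mathcal Q_s$ cuts }\{u,v\}.
\end{equation}

\emph{Step 4: Nesting.} Carry out Step 3 independently for each $s$. Let $\cP_s$ be the common refinement of $\mathcal Q_1,\dots,\mathcal Q_s$. Then (ii) holds.

To prove (iii), fix $s$ and define
\[
\chi_u=\min\Big\{1,\ \min_{0\le j<s}2^{j+2}\phi_{s-j}(u)\Big\},\qquad
\Xi_{uv}=\max_{0\le j<s}2^{j+3}\delta_{s-j}(u,v).
\]
By \eqref{eq:margin}, $\E\chi_u\ge1-\sum_{j\ge0}2^{-j-2}=\frac12$. By \eqref{eq:lip}, $|\chi_u-\chi_v|\le\Xi_{uv}$. By \eqref{eq:vanish}, both $\chi_u$ and $\chi_v$ are at most $\Xi_{uv}$ when $\cP_s$ cuts $\{u,v\}$. Thus every pair contributes at most $4c_{uv}\Xi_{uv}^2$ to $\chi^TQ_{\cP_s}\chi$. By \eqref{eq:delta} and $t_{s-j}\ge8^jt_s$,
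\[
4\,\E\sum_{\{u,v\}}c_{uv}\Xi_{uv}^2\le4\sum_{j\ge0}4^{j+3}\,\frac{32m}{8^jt_s}=\frac{2^{14}m}{t_s}=\frac m{\tau_s}.
\]
By \eqref{eq:form}, $a$ is the least eigenvalue of $Q$, so $a\le1/\eta\le1/\tau_s$. Since $\|\chi\|^2\le m$,
\[
\E\big[\chi^TD_s^{-1}\chi\big]\le am+\frac m{\tau_s}+\frac m{\tau_s}\le\frac{3m}{\tau_s}.
\]
Finally, by the Cauchy--Schwarz inequality,
\[
\frac{m^2}4\le\big(\E[\one^T\chi]\big)^2\le\E[\one^TD_s\one]\;\E\big[\chi^TD_s^{-1}\chi\big].
\]
This gives (iii). \qed

\end{document}
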